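\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\rd{\mathbb{R}^d}
\def\eps{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The optimal sector of holomorphy]{The optimal sector of holomorphy for decaying solutions of nonlinear elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cappiello and Nicola proved that decaying solutions of semilinear $G$-elliptic equations in $\rd$ extend holomorphically, with exponential decay, to a sector of $\C^d$ whose aperture is small and depends on the solution. We show that, outside a compact set, the extension exists in every sector narrower than the one where the symbol is holomorphic and elliptic. This aperture is optimal for each scalar differential operator with constant coefficients. The nonlinearity may be an analytic function of all derivatives up to the top order, and no rate of decay is assumed. For standing waves of the nonlinear Schr\"odinger equation we also find the maximal cone of extension.
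\end{abstract}

\maketitle

\section{Introduction}
This paper is about the size of the complex domain to which a decaying solution of a nonlinear elliptic equation in $\rd$ can be continued. The equations have the form
\begin{equation}\label{eq}
Pu=f+F(x,J^ku),\qquad J^ku=(\partial^\alpha u)_{|\alpha|\le k},
\end{equation}
where $P=p(x,D)$ is a pseudodifferential operator whose symbol satisfies
\begin{equation}\label{symb}
|\partial_\xi^\alpha\partial_x^\beta p(x,\xi)|\le C_{\alpha\beta}\jb{\xi}^{m-|\alpha|}\jb{x}^{n-|\beta|},\qquad \jb{x}=(1+|x|^2)^{1/2}.
\end{equation}
The main examples are the profile equations of solitary waves and the standing wave equation $-\Delta u+u=|u|^{l-1}u$, with $l\geq 3$ odd.

Exponential decay and holomorphic extension to a strip were proved for solitary waves by Bona and Li \cite{BL}, and for pseudodifferential equations in any dimension by Cappiello, Gramchev and Rodino \cite{CGR}. Cappiello and Nicola \cite[Theorem 1.1]{CN} replaced the strip by a sector. They assume that $m>0$, $n\ge0$, and that $p$ is analytic and $G$-elliptic, namely
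\begin{equation}\label{Gell}
\begin{gathered}
C_{\alpha\beta}=C^{|\alpha|+|\beta|+1}\alpha!\beta!,\\
|p(x,\xi)^{-1}|\le C\jb{\xi}^{-m}\jb{x}^{-n}\quad\text{for }|x|+|\xi|\ge C.
\end{gathered}
\end{equation}
Their nonlinearity is a polynomial, at least quadratic in $J^ku$ and its conjugate, with $k\le\max\{m-1,0\}$ and of degree at most $\max\{n-1,0\}$ in $x$. The solution lies in $H^s(\rd)$, $s>d/2+k$, and if $n=0$ it also satisfies $\jb{x}^{\eps_0}u\in L^2$ for some $\eps_0>0$. The conclusion is that $u$ extends to $\{x+iy:|y|\le\eps(1+|x|)\}$ for some $\eps>0$, with
\begin{equation}\label{decay}
|u(x+iy)|\le Ce^{-c|x|}.
\end{equation}
Later papers treat other operators, such as harmonic oscillators \cite{CN2} and multipliers which are not smooth at the origin \cite{CN3,CN4}. As far as we know, the theorem of \cite{CN} has remained the best one for $G$-elliptic equations.

The introduction of \cite{CN} raises the problem of the maximal domain of holomorphy and of decay. The number $\eps$ obtained there is not explicit, and it necessarily depends on $u$, because translations move the complex singularities. This obstruction concerns only a bounded region. We show that at infinity there is an aperture which is common to all solutions and can be read from the symbol.

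Write $z=x+iy$, $\zeta=\xi+i\eta$, $z\cdot\zeta=\sum z_j\zeta_j$, $z^2=z\cdot z$, $B_r=\{|\zeta|<r\}$, and
\[
\Gamma_\kappa=\{z\in\C^d:|y|<\kappa|x|\},\qquad \Gamma_{\kappa,R}=\Gamma_\kappa\cap\{|x|>R\}.
\]
From now on $p$ is a square matrix of symbols satisfying \eqref{symb}, with $m\ge0$ and $n\in\R$, and $u$ is vector valued. We define the \emph{aperture} $\kappa_P$ as the supremum of those $\kappa$ for which, for some $r,C>0$, the symbol extends holomorphically to $z\in\Gamma_\kappa$, $|z|>1/r$, $\zeta\in\Gamma_\kappa\cup B_r$, and satisfies there
\begin{align}
|p(z,\zeta)|&\le C|z|^n\jb{\zeta}^m,\label{upper}\\
|p(z,\zeta)^{-1}|&\le C|z|^{-n}\jb{\zeta}^{-m}\quad\text{if }z\cdot\zeta\in\R.\label{lower}
\end{align}
Summing the Taylor series of $p$ shows that \eqref{Gell} implies $\kappa_P>0$. On the right-hand side of \eqref{eq} we assume that, for some $\kappa_0,r,C>0$, the functions $f(z)$ and $F(z,w)$ are holomorphic for $z\in\Gamma_{\kappa_0}$, $|z|>1/r$, $|w|<r$, with
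\begin{equation}\label{nonlin}
|f(z)|\le Ce^{-r|z|},\qquad |F(z,w)|\le C|z|^n|w|^2.
\end{equation}
Nonlinearities containing $\bar u$ are covered by passing to the system for $(u,\bar u)$, whose symbol $\mathrm{diag}\big(p(z,\zeta),\overline{p(\bar z,-\bar\zeta)}\big)$ has the same aperture. Thus, with $f=0$, the nonlinearities of \cite{CN} satisfy \eqref{nonlin} for every $\kappa_0$.

\begin{theorem}\label{main}
Assume \eqref{nonlin}, and let $0\le k\le m$ and $0<\kappa<\min\{\kappa_P,\kappa_0\}$. Let $u\in W^{k,\infty}(\rd)$ solve \eqref{eq} outside a ball, with $J^ku(x)\to0$ as $|x|\to\infty$.

{\rm (i)} For some $R,C,c>0$, the function $u$ extends holomorphically to $\Gamma_{\kappa,R}$ and satisfies \eqref{decay} there.

{\rm (ii)} Suppose also that $k<m$, that \eqref{Gell} holds, and that $u$ solves \eqref{eq} in $\rd$. Let $f$ and $F$ be holomorphic for $|y|<r$ and all $w$, with $\jb{z}^{-n}(|f|+|F|)$ bounded for bounded $w$. Then the same conclusion holds in $\Gamma_{\kappa,R}\cup\{|y|<\eps\}$ for some $\eps>0$.
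\end{theorem}

This contains the theorem of \cite{CN}, without the weighted hypothesis on $u$. Part (i) applies also to quasilinear and fully nonlinear equations, and to operators of order zero. The next result shows that the aperture cannot be improved, even if one gives up the decay.

\begin{theorem}\label{sharp}
Let $P=p(D)$, where $p$ is a scalar polynomial of degree $m\ge1$ with $|p(\xi)|\ge c\jb{\xi}^m$ on $\rd$. Then
\begin{equation}\label{formula}
\kappa_P=\inf\{|\eta|/|\xi|:\ p(\xi+i\eta)=0\}.
\end{equation}
For every integer $l\ge2$ there are $f\in C_c^\infty(\rd)$ and a solution $u\in H^\infty(\rd)$ of $Pu=f+u^l$ which has no holomorphic extension to $\Gamma_{\kappa,R}$ for any $\kappa>\kappa_P$ and any $R$. If $\kappa_P<1$, one can take instead for $f$ a multiple of $e^{-x^2}$.
\end{theorem}

Both theorems come from a more precise statement. A solution can be continued, near infinity, along every path of real planes $A_t\rd\subset\C^d$ on which $P$ stays elliptic (Theorem \ref{paths}). For the operators of Theorem \ref{sharp} these are exactly the paths along which all solutions can be continued with decay (Proposition \ref{converse}).

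For the Schr\"odinger equation we can reach the endpoint and go beyond round sectors. Taking square roots with nonnegative real part, set
\[
\varrho_R(z)=\min_{t\in\rd,\ |t|\le R}\re\sqrt{(z-t)^2},\qquad \Omega_R=\{z\in\C^d:\varrho_R(z)>0\}.
\]
The set $\Omega_R$ contains $\{|y|<|x|-R\}$, as well as the far part of every ray on which $z^2\notin(-\infty,0]$.

\begin{theorem}\label{nls}
Let $F(w)=O(|w|^2)$ be holomorphic near $0$. Let $u\in L^\infty(\rd)$ solve $-\Delta u+u=F(u)$ outside a ball and tend to $0$ at infinity. Then, for some $R,C>0$, it extends holomorphically to $\Omega_R$ and
\[
|u(z)|\le Ce^{-\varrho_R(z)}.
\]
Unless $u$ vanishes on an open subset of $\Omega_R$, no ray with $z^2<0$ has a conic neighbourhood to which $u$ can be continued, from either side and for large $|z|$, as a bounded holomorphic function. If $u$ is scalar and $F(u)=u^l$, the word ``bounded'' can be omitted.
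\end{theorem}

Two questions are left open. For variable coefficients and for nonpolynomial symbols we prove only that $\kappa_P$ is a lower bound for the aperture of the solutions. For a general polynomial symbol we determine the largest sector and the paths of planes, but not the largest cone of arbitrary shape.

Instead of estimating derivatives as in \cite{CN}, we deform $\rd$ outside a large ball, as in exterior complex scaling \cite{Simon,SZ}, and solve the deformed equation by a contraction. The device of deducing analyticity from the dependence of a fixed point on the parameters of a change of variables is well known; see Angenent \cite{Ang} and Koch and Nadirashvili \cite{KN}. For linear equations, the relation between complex characteristics and domains of holomorphy is classical \cite{Kis,KL}, and $\Omega_R$ is modelled on the hulls which occur there for harmonic functions.

Section \ref{prelim} recalls some tools, and Section \ref{deform} constructs the deformed operators. Theorem \ref{main} is proved in Section \ref{proofs}. Section \ref{appl} contains examples and the proofs of Theorems \ref{nls} and \ref{sharp}.

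\section{Notation and preliminary results}\label{prelim}

\subsection{Pseudodifferential operators}
Fix $q\in(d,\infty)$ and let $\|\cdot\|_j$ be the norm of $W^{j,q}(\rd)$. Recall that $W^{1,q}$ is an algebra of bounded continuous functions. Fix $\chi\in C^\infty(\rd)$ with $0\le\chi\le1$, $\chi=0$ for $|x|\le1/2$ and $\chi=1$ for $|x|\ge1$, and put $\chi_R(x)=\chi(x/R)$. We write $A^{-T}$ for the inverse transpose of $A$, and $a\otimes b$ for the matrix $v\mapsto(b\cdot v)a$.

A family of amplitudes, depending on $R\ge1$ and possibly on other parameters, is \emph{bounded in $S^\mu_R$} if
\[
|\partial_\xi^\alpha\partial_{x,x'}^\beta a(x,x',\xi)|\le C_{\alpha\beta}R^{-|\beta|}\jb{\xi}^{\mu-|\alpha|}
\]
with uniform constants. We set
\[
\Op(a)v(x)=(2\pi)^{-d}\iint e^{i(x-x')\cdot\xi}a(x,x',\xi)v(x')\,dx'\,d\xi .
\]
These operators act continuously on $\mathcal S'(\rd)$. We use three standard facts; see \cite[Section 18.1]{Ho} and \cite{Ta}.

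(P1) A bounded family in $S_R^\mu$ gives uniformly bounded operators $W^{j+\mu,q}\to W^{j,q}$, $j\in\R$, and likewise in the H\"older--Zygmund spaces. If the amplitudes are holomorphic in a parameter, so are the operators.

(P2) If $a$ is bounded in $S^\mu_R$ and $b(x,\xi)$ is bounded in $S_R^{-\mu}$, then
\[
\Op(b)\Op(a)-\Op\big(b(x,\xi)a(x,x,\xi)\big)
\]
is $R^{-1}$ times an operator with symbol bounded in $S^{-1}_{1,0}$. The factor $R^{-1}$ appears because the first order remainders involve $a$ only through its derivatives in $x,x'$.

(P3) Let $z:\rd\to\rd$ be smooth and linear outside a ball, with Jacobian matrix satisfying $\|z'-I\|\le1/2$. Put
\begin{equation}\label{M}
M(x,x')=\int_0^1z'(x'+t(x-x'))\,dt,
\end{equation}
so that $z(x)-z(x')=M(x,x')(x-x')$. Then $(Pu)\circ z=\Op(a)(u\circ z)$, with $a=p(z(x),M^{-T}\xi)\det z'(x')/\det M$. This is Kuranishi's form of the change of variables.

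\subsection{Analytic continuation}
We shall use the two constants theorem \cite[Section 4.5]{Kl}. Let $D\subset\C^\nu$ be a bounded domain, $K\subset D$ a compact set, and $E\subset D$ a ball of $\C^\nu$ or of $\R^\nu$. Then there is $\theta\in(0,1)$ such that every bounded holomorphic function $h$ on $D$ satisfies
\begin{equation}\label{two}
\sup_K|h|\le\big(\sup_E|h|\big)^\theta\big(\sup_D|h|\big)^{1-\theta}.
\end{equation}

By a \emph{path} we mean a continuous map $t\mapsto A_t$ from $[0,1]$ to $GL(d,\C)$ with $A_0=I$.

\begin{definition}\label{ext}
A function $u$ on $\rd$ \emph{extends along the path} $A_t$ if there are $\delta,R,C,c>0$ with the following property. For $x\in\rd$, $|x|>R$, the function $u$ is analytic at $x$, its germ can be continued along $t\mapsto A_tx$, and the germ at time $t$ is holomorphic and bounded by $Ce^{-c|x|}$ in the ball $|z-A_tx|<\delta|x|$.
\end{definition}

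The property passes, with $\delta/2$ in place of $\delta$, to all paths within distance $\delta/2$ of $A_t$. Hence the constants can be chosen uniformly on a compact family of paths along which $u$ extends. Moreover, if the points $z$ of an open set are reached by such curves $t\mapsto A_tx$ depending continuously on $z$, then the final germs define one holomorphic function, as in the monodromy theorem.

By the Weierstrass theorem every path can be approximated uniformly, with the same endpoints, by paths $t\mapsto \tilde A(t,it)$, where
\begin{equation}\label{poly}
\tilde A(\sigma)=I+\sigma_1L_1(\sigma_1)+\sigma_2L_2(\sigma_1),\qquad\sigma\in\C^2,
\end{equation}
and $L_1,L_2$ are polynomials with real matrix coefficients. We denote by $\Sigma$ the segment $\{(t,it):0\le t\le1\}$.

\section{A family of deformed operators}\label{deform}
In this section and in the next, $X,\Xi\subset\C^d\setminus\{0\}$ are open cones containing $\rd\setminus\{0\}$. We assume that $p$ is holomorphic and satisfies \eqref{upper} for $z\in X$, $|z|>1/r$, $\zeta\in\Xi\cup B_r$.

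\begin{definition}
A matrix $A\in GL(d,\C)$ is \emph{admissible} if $A$ maps $\rd\setminus\{0\}$ into $X$, $A^{-T}$ maps $\rd\setminus\{0\}$ into $\Xi$, and for some $C$
\[
|p(Ax,A^{-T}\xi)^{-1}|\le C|x|^{-n}\jb{\xi}^{-m},\qquad x,\xi\in\rd,\ |x|\ge C.
\]
\end{definition}

\begin{lemma}\label{cauchy}
Let $\mathcal K$ be a compact set of admissible matrices. There is $\delta>0$ such that, if $A,A'\in\mathcal K$, $x,\xi\in\rd$, $|x|\ge1/\delta$ and
\[
|z-Ax|\le\delta|x|,\qquad|\zeta-A'^{-T}\xi|\le\delta\jb{\xi},
\]
then $|\partial_\zeta^\alpha\partial_z^\beta p(z,\zeta)|\le C_{\alpha\beta}|x|^{n-|\beta|}\jb{\xi}^{m-|\alpha|}$. If $A=A'$, the same holds for $p^{-1}$ with $-n,-m$ in place of $n,m$. In particular, the admissible matrices form an open set.
\end{lemma}

\begin{proof}
For small $\delta$ these points lie in the domain of $p$, even with $2\delta$ as the radius. Indeed $z\in X$, while $\zeta\in B_r$ for small $\xi$ and $\zeta\in\Xi$ otherwise. Cauchy's inequalities give the first estimate. It shows that $p$ varies by $O(\delta)|x|^n\jb{\xi}^m$ on the set considered. A Neumann series then bounds $p^{-1}$ for $A=A'$ near any given element of $\mathcal K$, if $\delta$ is small. We conclude by compactness and Cauchy's inequalities.
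\end{proof}

Let $A(s)$, $s\in\C^\nu$, be a polynomial with real matrix coefficients and $A(0)=I$. Let $D$ be a bounded convex open neighbourhood of $0$ such that $A(s)$ is admissible for $s\in\overline D$. Choose a smooth function $\psi_0:\R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $s\in D$ and $0<\eps\le1$ put
\[
\psi(\rho)=\psi_0\big(\eps\log(\rho/R)\big),\qquad z_s(x)=A\big(\psi(|x|)s\big)x .
\]
Thus $z_s(x)=x$ for $|x|\le R$, and $z_s(x)=A(s)x$ for $|x|\ge Re^{1/\eps}$. Define $M_s$ from $z_s$ by \eqref{M}, and set $P_s=\Op(a_s)$, $Q_s=\Op(b_s)$, where
\begin{align*}
a_s(x,x',\xi)&=\chi_R(x)|x|^{-n}\,p\big(z_s(x),M_s(x,x')^{-T}\xi\big)\frac{\det z_s'(x')}{\det M_s(x,x')},\\
b_s(x,\xi)&=\chi_{R/2}(x)|x|^{n}\,p\big(z_s(x),z_s'(x)^{-T}\xi\big)^{-1}.
\end{align*}

\begin{proposition}\label{param}
Fix $\eps$ small enough. For large $R$ the operators $P_s$, $Q_s$ are well defined and holomorphic in $s\in D$, and $Q_sP_s=\chi_R+T_s$. For $0\le k\le m$ and $j=0,1$,
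\begin{equation}\label{QT}
\|Q_sv\|_{k+j}\le C\|v\|_j,\qquad\|T_sv\|_{k+1}\le CR^{-1}\|v\|_k,
\end{equation}
with $C$ independent of $s$ and $R$. For real $s$ near $0$,
\begin{equation}\label{conj}
P_s(u\circ z_s)=\chi_R|x|^{-n}\,(Pu)\circ z_s .
\end{equation}
\end{proposition}

\begin{proof}
Differentiation gives
\[
z_s'(x)=A(\psi(|x|)s)+O(\eps),\qquad|\partial^\beta z'_s(x)|\le C_\beta R^{-|\beta|}.
\]
We claim that, for all $x,x'$,
\begin{equation}\label{close}
M_s(x,x')=A(\psi(\rho)s)+O(\eps),\qquad\rho=\max\{|x|,|x'|\}.
\end{equation}
With $x_t=x'+t(x-x')$ we have $|\psi(|x_t|)-\psi(\rho)|\le C\eps\log(\rho/|x_t|)$. Project $x_t$ on the direction of the longer of $x,x'$. This shows that $\int_0^1\log(\rho/|x_t|)\,dt$ is at most the mean of $\log(1/|\tau|)$ over an interval $[\tau_0,1]\subset[-1,1]$, which is at most $2$. The claim follows.

For small $\eps$, \eqref{close} shows that $M_s^{-1}$ is bounded and that Lemma \ref{cauchy}, with $\mathcal K=A(\overline D)$, applies to the arguments of $p$ in $a_s$ and $b_s$. In $b_s$ it applies with $A=A'$. By the chain rule, $a_s$ is bounded in $S^m_R$ and $b_s$ is bounded in $S_R^{-m}$. Both are holomorphic in $s$, and $b_s(x,\xi)a_s(x,x,\xi)=\chi_R(x)$. The assertions now follow from (P1)--(P3).
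\end{proof}

\section{Proof of the main result (Theorem \ref{main})}\label{proofs}
We prove the following more general statement.

\begin{theorem}\label{paths}
Let $p$ be as in Section \ref{deform}, let $0\le k\le m$, and assume \eqref{nonlin} with $X$ in place of $\Gamma_{\kappa_0}$. Let $u\in W^{k,\infty}(\rd)$ solve \eqref{eq} outside a ball, with $J^ku\to0$ at infinity. Then $u$ extends along every path of admissible matrices.
\end{theorem}

We may assume that $I$ is admissible. The first step is decay and regularity on $\rd$. For the decay we conjugate by exponentials, following Combes and Thomas \cite{CT}.

\begin{lemma}\label{real}
We have $u\in W^{k,q}$ and $|u(x)|\le Ce^{-c|x|}$. Moreover $\|\chi_Ru\|_{k+1}\le C/R$ for all large $R$.
\end{lemma}

\begin{proof}
Put $U=J^ku$, $G(x,w)=|x|^{-n}(f(x)+F(x,w))$ and $g=G(x,U)$. Let $\eps_R$ be the supremum of $|U|$ on $|x|\ge R/4$, so that $\eps_R\to0$. For large $R$, Proposition \ref{param} with $s=0$ gives
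\begin{equation}\label{int}
\chi_Ru=Q_0(\chi_Rg)-T_0u .
\end{equation}

By Lemma \ref{cauchy} we may replace $\xi$ by $\xi+i\eta$, $|\eta|\le\delta$, in $a_0$ and $b_0$. This amounts to conjugating the operators by $e^{\eta\cdot x}$. The product of the shifted symbols is still $\chi_R$, so $e^{\eta\cdot x}Q_0e^{-\eta\cdot x}$ and $e^{\eta\cdot x}T_0e^{-\eta\cdot x}$ satisfy \eqref{QT} uniformly. Let $\phi_a=\phi(\cdot-a)$, $a\in\mathbb Z^d$, be a partition of unity with $\phi\in C_c^\infty$. Choosing $\eta$ of length $\delta$ in the direction of $a-b$, we get
\begin{align*}
\|\phi_aQ_0(\phi_bv)\|_k&\le Ce^{-\delta|a-b|}\|\phi_bv\|_0,\\
\|\phi_aT_0(\phi_bv)\|_k&\le CR^{-1}e^{-\delta|a-b|}\|\phi_bv\|_k .
\end{align*}
Fix $0<c<\min\{\delta,r\}$. Then $|\chi_Rg|\le C\eps_R|U|+Ce^{-c|x|}$. By \eqref{int}, the bounded sequence $N_a=\|\phi_au\|_k$ satisfies
\[
N_a\le C(\eps_R+R^{-1})\sum_be^{-\delta|a-b|}N_b+C_Re^{-c|a|};
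\]
the last term also takes care of the finitely many $a$ with $\phi_a\chi_R\ne\phi_a$. For large $R$, the positive convolution operator on the right has norm at most $1/2$ both on $\ell^\infty$ and on $e^{-c|\cdot|}\ell^\infty$. Fixing one such $R$ and iterating, we obtain
\begin{equation}\label{Na}
N_a\le Ce^{-c|a|}.
\end{equation}
In particular $u\in W^{k,q}$.

Now let $R$ be any large number, and let $\nabla_hv=(v(\cdot+h)-v)/|h|$, $0<|h|\le1$. For large $x$ and small $w$, Cauchy's inequalities give $|\partial_wG|\le C|w|$ and $|G|+|\partial_xG|\le C(|w|^2+e^{-c|x|})$. Together with \eqref{Na}, this yields $\|\chi_Rg\|_0\le C/R$ and
\[
\|\nabla_h(\chi_Rg)\|_0\le C\eps_R\|\nabla_h(\chi_RU)\|_0+C/R\le C\eps_R\|\nabla_h(\chi_Ru)\|_k+C/R .
\]
In the last step we used $\|\chi_RU-J^k(\chi_Ru)\|_1\le CR^{-1}\|u\|_k$. The difference quotients in $x$ of $b_0$ are bounded in $S_R^{-m}$, so $[\nabla_h,Q_0]$ is uniformly bounded from $L^q$ to $W^{k,q}$. Hence \eqref{int} and \eqref{QT} give
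\[
\|\nabla_h(\chi_Ru)\|_k\le C\eps_R\|\nabla_h(\chi_Ru)\|_k+C/R.
\]
We absorb the first term on the right and let $h\to0$, obtaining $\|\chi_Ru\|_{k+1}\le C/R$. The pointwise decay, with a smaller $c$, follows from \eqref{Na} and the inequality $\|v\|_{L^\infty}\le C\|v\|_0^{1-d/q}\|v\|_1^{d/q}$, applied to $\phi_au$ for large $|a|$.
\end{proof}

\begin{proposition}\label{family}
Let $A(s)$ and $D$ be as in Section \ref{deform}. For all large $|x|$ the function $s\mapsto u(A(s)x)$, defined for real $s$ near $0$, extends holomorphically to $D$. On each compact subset of $D$ the extension is bounded by $Ce^{-c|x|}$, for some $C,c>0$.
\end{proposition}

\begin{proof}
Let $J_s^k$ be obtained from $J^k$ by replacing the gradient $\nabla$ with $z_s'(x)^{-T}\nabla$, and put
\[
G_s(v)=\chi_R|x|^{-n}\big(f(z_s)+F(z_s,J_s^kv)\big).
\]
Expand $F(z,w)=\sum_{|\gamma|\ge2}F_\gamma(z)w^\gamma$. By \eqref{nonlin} and Cauchy's inequalities, the $W^{1,\infty}$ norm of $\chi_R|x|^{-n}F_\gamma(z_s)$ is at most $C^{|\gamma|+1}$. Since $W^{1,q}$ is an algebra, $G_s(v)\in W^{1,q}$ is holomorphic in $s\in D$ and in $v$ in a small ball of $W^{k+1,q}$. On this ball, uniformly in $s$ and $R$,
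\begin{equation}\label{G}
\begin{aligned}
\|G_s(v)\|_1&\le C\|v\|_{k+1}^2+C/R,\\
\|G_s(v)-G_s(\tilde v)\|_1&\le C(\|v\|_{k+1}+\|\tilde v\|_{k+1})\|v-\tilde v\|_{k+1}.
\end{aligned}
\end{equation}
Let $u_0=(1-\chi_R)u$. Lemma \ref{real} gives $\|u_0\|_k\le C$ and $\|\chi_{R/2}u_0\|_{k+1}\le C/R$. Consider the map
\[
\Phi_s(v)=Q_sG_s(\chi_{R/2}u_0+v)-T_s(u_0+v)
\]
on the ball $\|v\|_{k+1}\le\rho$. By \eqref{QT} and \eqref{G}, its values have norm at most $C\rho^2+C/R$, and its Lipschitz constant is at most $C\rho+C/R$. We choose $\rho$ small and then $R$ large. Then $\Phi_s$ is a contraction of the ball, uniformly in $s\in D$. Its fixed point $v_s$ is holomorphic in $s$, being the uniform limit of the Picard iterates.

Let $s$ be real and small. Then $z_s$ is a diffeomorphism of $\rd$ which is the identity for $|x|\le R$. Thus $u\circ z_s=u_0+v$, where
\[
v=\chi_R\,(u\circ z_s)=(\chi_Ru)\circ z_s,\qquad\|v\|_{k+1}\le C/R\le\rho .
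\]
By \eqref{eq} and \eqref{conj} we have $P_s(u_0+v)=G_s(u_0+v)$. The right-hand side equals $G_s(\chi_{R/2}u_0+v)$, because $G_s$ is local and contains the factor $\chi_R$. Applying $Q_s$ we find $v=\Phi_s(v)$, so $v=v_s$.

Therefore, for $|x|\ge Re^{1/\eps}$, the function $s\mapsto v_s(x)$ is the required extension. It is bounded on $D$ uniformly in $x$. By Lemma \ref{real} it is $O(e^{-c|x|})$ on a fixed real ball about $s=0$. The estimate follows from \eqref{two}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{paths}]
Choose $\delta>0$ so that all matrices within distance $5\delta$ of the path are admissible. Take $\tilde A$ as in \eqref{poly} with $\|\tilde A(t,it)-A_t\|<\delta$. We apply Proposition \ref{family} to
\[
A(s)=\tilde A(\sigma)+E,\qquad s=(\sigma,E)\in D_0\times\{\|E\|<3\delta\},
\]
where $E$ is a complex $d\times d$ matrix and $D_0$ is a thin convex neighbourhood of $\Sigma$. Taking $E=w\otimes x/|x|^2$, we get a function $V(\sigma,w)$, holomorphic on $D_0\times\{|w|<3\delta|x|\}$, which equals $u(\tilde A(\sigma)x+w)$ for small real $\sigma,w$. In particular $u$ is analytic at $x$. The identities
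\[
\partial_{\sigma_j}V=\big(\partial_{\sigma_j}\tilde A(\sigma)x\big)\cdot\nabla_wV,\qquad j=1,2,
\]
hold for small real $\sigma,w$, hence everywhere. So $V(\sigma,z-\tilde A(\sigma)x)$ is locally independent of $\sigma$. For $\sigma=(t,it)$ these functions of $z$ continue $u$ along $A_tx$. They are bounded by $Ce^{-c|x|}$ for $|z-A_tx|<\delta|x|$, since there $|w|\le2\delta|x|$.
\end{proof}

\begin{remark}\label{unif}
{\rm The proof shows that the constants depend on $u$ and $f$ only through the constants in \eqref{nonlin}, the ball outside which \eqref{eq} holds, a bound for $\|u\|_{W^{k,\infty}}$, and the rate at which $J^ku$ tends to $0$.}
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Take $X=\Xi=\Gamma_{\kappa'}$, with $\kappa<\kappa'<\min\{\kappa_P,\kappa_0\}$. Let $B$ be a real matrix of rank at most one with $\|B\|\le\kappa$. Its eigenvalues are real, so $A=I+iB$ is invertible, and clearly $Ax\in X$ for real $x\ne0$. If $\zeta=A^{-T}\xi$ with $\xi\neq0$ real, then $\im\zeta=-B^T\re\zeta$, so $\zeta\in\Xi$. Since $Ax\cdot\zeta=x\cdot\xi$ is real, \eqref{lower} shows that $A$ is admissible. Thus $u$ extends along the compact family of paths $I+itB$. The choice $B=y\otimes x/|x|^2$ gives the segment from $x$ to $x+iy$, and (i) follows from the observations after Definition \ref{ext}.

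(ii) It remains to extend $u$ boundedly to a strip. For $L$ large and $s\in\C^d$ small, put
\[
\tilde P_s=\Op\big(\jb{x}^{-n}p(x+s,\xi)\big),\qquad\tilde Q_s=\Op\big(\chi_L(\xi)\jb{x}^np(x+s,\xi)^{-1}\big).
\]
By \eqref{Gell} these operators are holomorphic in $s$, of orders $m$ and $-m$, and $\tilde T_s=\tilde Q_s\tilde P_s-I$ has order $-1$. Set
\[
H_s(v)=\tilde Q_s\big[\jb{x}^{-n}\big(f(x+s)+F(x+s,J^kv)\big)\big]-\tilde T_sv .
\]
If $0<\gamma<\min\{m-k,1\}$, this is a holomorphic function of $s$ and $v\in W^{k,\infty}$ with values in $C^{k+\gamma}$. It is bounded and Lipschitz on bounded sets, uniformly for small $s$. For real $s$, the translate $u(\cdot+s)$ is a fixed point of $H_s$.

The norm of $I-e^{\tau\Delta}:C^{k+\gamma}\to W^{k,\infty}$ tends to $0$ with $\tau$. The function $(e^{\tau\Delta}u)(\cdot+s)$ is entire in $s$, with $W^{k,\infty}$ norm at most $e^{|s|^2/(4\tau)}\|u\|_{W^{k,\infty}}$. Choose $\tau>0$ small and then $|s|$ small. The map
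\[
v\mapsto(e^{\tau\Delta}u)(\cdot+s)+(I-e^{\tau\Delta})H_s(v)
\]
is then a contraction of the ball of radius $\|u\|_{W^{k,\infty}}+1$ in $W^{k,\infty}$. Its fixed point is continuous in $x$, holomorphic in $s$, and equal to $u(\cdot+s)$ for real $s$. This gives the extension to a strip.
\end{proof}

\section{Remarks and applications}\label{appl}

\subsection{Solitary waves}
Let $d=1$, and let $u\in L^\infty(\R)$ solve $p(D)u=F(u)$ and tend to $0$ at infinity, with $F(w)=O(|w|^2)$ analytic. The generalized Korteweg--de Vries, intermediate long wave and Whitham equations lead respectively to
\[
p(\xi)=\xi^2+V-1,\qquad \xi\coth\xi+V-2,\qquad V-\sqrt{\tanh(\xi)/\xi},
\]
with $V>1$. In all three cases $\kappa_P=\infty$. Indeed, the partial fraction expansions of $\zeta\coth\zeta$ and $\tanh(\zeta)/\zeta$ show that these functions are not real when $\zeta^2$ is not real. So $p$ is holomorphic and has no zeros in $\overline{\Gamma_\kappa}$, where it is asymptotic to $\zeta^2$, $\pm\zeta$ and $V$ respectively. By Theorem \ref{main}, $u$ is holomorphic and exponentially small in the far part of every closed sector which avoids the imaginary axis. The Whitham equation has $k=m=0$. Its highest solitary wave is not smooth at the crest \cite{TWW}, so the condition $k<m$ in Theorem \ref{main}(ii) cannot be dropped.

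For fifth order KdV equations, with $p(\xi)=\xi^4+a\xi^2+1$ and $|a|<2$, formula \eqref{formula} gives $\kappa_P=\sqrt{(2+a)/(2-a)}$. For $p(\xi)=\xi^2+e^{-2i\theta}$ it gives $\kappa_P=|\cot\theta|$. The poles of the explicit solution given for this symbol in \cite[Section 5]{CN} lie exactly on $|y|=\kappa_P|x|$.

\subsection{Radial symbols}
Let $p(\xi)=h(\xi^2)$ and $0<\Theta\le\pi$. Suppose that $h$ is holomorphic, with $|h(w)|\asymp\jb{w}^{m/2}$, near $0$ and in each closed subsector of $|\arg w|<\Theta$. Let $f=0$ and let $F$ be independent of $x$. Then a solution as in Theorem \ref{paths} extends, with exponential decay, to the far part of every closed subcone of
\[
\mathcal L_\Theta=\{z\in\C^d:\ z^2\ne0,\ |\arg z^2|<\Theta\}.
\]
To see this, write $z\in\mathcal L_\Theta$ as $e^{i\theta}(a+ib)$, with $2\theta=\arg z^2$, $a\cdot b=0$ and $|b|<|a|$. Then $z=e^{i\theta}e^{iB}x$, where
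\[
x=a\sqrt{1-|b|^2/|a|^2},\qquad B=\operatorname{artanh}\Big(\frac{|b|}{|a|}\Big)\frac{b\otimes a-a\otimes b}{|a||b|}
\]
depend continuously on $z$ (with $B=0$ if $b=0$). The path $A_t=e^{it\theta}e^{itB}$ satisfies $(A_t^{-T}\xi)^2=e^{-2it\theta}\xi^2$. It is therefore admissible, with $X=\C^d\setminus\{0\}$ and $\Xi=\mathcal L_{\Theta'}$, $2|\theta|<\Theta'<\Theta$, and Theorem \ref{paths} applies.

If $h$ is a real polynomial, we can take for $\Theta$ the least value of $|\arg w|$ on its zeros, and the cone is maximal for the decay. Indeed, if $h(-\mu^2)=0$ and $\re\mu>0$, the Bessel function $\rho^{1-d/2}K_{d/2-1}(\mu\rho)$, $\rho=\sqrt{z^2}$, solves $Pu=0$ away from the origin. It does not decay exponentially on the rays where $\re(\mu\rho)=0$.

\subsection{Standing waves of the Schr\"odinger equation}
We represent $u$ in each half-space as the Laplace transform of a measure carried by a solid hyperboloid. This is the mechanism behind analyticity in the forward tube in quantum field theory \cite{SW}.

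\begin{proof}[Proof of Theorem \ref{nls}]
Fix a unit vector $\omega$, and choose orthonormal coordinates $x=(x',x_d)$ with $x_d=x\cdot\omega$. Let $\mathcal M$ be the space of finite complex measures on
\[
\mathcal H=\{(\xi,\mu)\in\R^{d-1}\times\R:\ \mu\ge\jb{\xi}\},
\]
with the total variation norm. On $\mathcal H+\mathcal H$ we have $\mu\ge(4+|\xi|^2)^{1/2}$, so $\mathcal M$ is a Banach algebra under convolution. For $\nu$ with components in $\mathcal M$ put
\[
\Lambda\nu(z)=\int e^{i\xi\cdot z'-\mu(z_d-R)}\,d\nu(\xi,\mu).
\]
This function is holomorphic in the tube $\mathcal T_\omega=\{x_d-R>|y'|\}$ and continuous on its closure. Since $a+|\xi||y'|\le\jb{\xi}(a^2+|y'|^2)^{1/2}$, we have for $a\geq0$
\begin{equation}\label{tube}
|\Lambda\nu(z)|\le e^{-a}\|\nu\|\quad\text{if }x_d-R\ge(a^2+|y'|^2)^{1/2}.
\end{equation}

For small $\nu$, define $F(\nu)$ by the Taylor series of $F$, with convolution as the product. Then $\Lambda F(\nu)=F(\Lambda\nu)$, and $1+|\xi|^2-\mu^2\le-3$ on the support of $F(\nu)$. Hence
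\[
\mathcal N(\nu)=(1+|\xi|^2-\mu^2)^{-1}F(\nu)
\]
has norm $O(\rho^2)$ and Lipschitz constant $O(\rho)$ on the ball $\|\nu\|\le\rho$. Let $\Pi$ be the push-forward under $(\xi,\mu)\mapsto(\xi,\jb{\xi})$. Let $\nu_0$ be the measure on $\{\mu=\jb{\xi}\}$ such that $\Lambda\nu_0=u$ on the real hyperplane $x_d=R$; it is given by the Fourier transform of $u(\cdot,R)$. By Theorem \ref{main} all derivatives of $u$ decay exponentially, so $\|\nu_0\|\to0$ as $R\to\infty$, uniformly in $\omega$.

For large $R$, the contraction principle gives a solution of
\[
\nu=\nu_0+(I-\Pi)\mathcal N(\nu),\qquad\|\nu\|\le2\|\nu_0\|.
\]
Then $(1-\Delta)\Lambda\nu=F(\Lambda\nu)$ for $x_d>R$, and $\Lambda\nu=u$ on $x_d=R$. In the real half-space the difference $w=u-\Lambda\nu$ is bounded and vanishes on the boundary. Since $u$ and $\Lambda\nu$ are small, it satisfies $|(1-\Delta)w|\le|w|/2$. The Dirichlet resolvent $(1-\Delta)^{-1}$ has norm at most $1$ on $L^\infty$, so $w=0$. Thus $u$ extends to each $\mathcal T_\omega$. The intersection of two tubes is convex and invariant under conjugation, so it meets $\rd$ if it is nonempty. The extensions therefore agree.

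We next identify the union of the tubes. Computing the largest eigenvalue of the Gram matrix of $x,y$, we find
\[
\big(\re\sqrt{z^2}\big)^2=\tfrac12\big(|z^2|+|x|^2-|y|^2\big)=\max_{|\omega|=1}\big[(x\cdot\omega)^2+(y\cdot\omega)^2\big]-|y|^2 .
\]
So, for fixed $y$ and $a\ge0$, the set $\{x:\re\sqrt{z^2}\le a\}$ is the possibly degenerate ellipsoid with support function $(a^2+|y|^2-(y\cdot\omega)^2)^{1/2}$. Adding the closed ball of radius $R$, we see that $\varrho_R(z)>a$ if and only if
\[
x\cdot\omega-R>\big(a^2+|y|^2-(y\cdot\omega)^2\big)^{1/2}\quad\text{for some }\omega .
\]
Hence $\bigcup_\omega\mathcal T_\omega=\Omega_R$, and \eqref{tube} gives the estimate.

Finally, suppose that $u$ has a bounded continuation across the ray through $ib_0$, where $b_0\in\C^d$ and $b_0^2>0$. We may assume that it is continued from the side $\im z^2>0$, the other case being symmetric. For some $\delta>0$ and all $b$ near $b_0$ with $b^2>0$, the function $\tau\mapsto u(\tau b)$ is then bounded and holomorphic for large $|\tau|$ in
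\[
-\pi/2+\delta<\arg\tau<\pi/2+3\delta .
\]
This region contains a closed half-plane whose boundary has one end in the direction $\arg\tau=-\pi/2+2\delta$. Along that end $u(\tau b)$ decays exponentially, so its logarithmic integral on the boundary diverges to $-\infty$. A bounded holomorphic function in a half-plane with this property is zero. The points $\tau b$ fill an open set, so $u$ vanishes on an open subset of $\Omega_R$. If $F(u)=u^l$, every continuation is bounded in a smaller cone, by the following lemma.
\end{proof}

\begin{lemma}\label{univ}
Let $p$ be a scalar polynomial of degree $m\ge1$, and let $l\ge2$. Let $u$ be holomorphic near the closed unit ball of $\C^d$, with $|p(D)u-u^l|\le C_0$ there. Then $|u(0)|\le C$, where $C$ depends only on $p,l,C_0$.
\end{lemma}

\begin{proof}
Let $N$ be the maximum of $(1-|z|)^m|u(z)|$, attained at an interior point $z_1$, and put $\rho=1-|z_1|$. Then $|u|\le2^mN\rho^{-m}$ for $|z-z_1|\le\rho/2$. Cauchy's inequalities at $z_1$ give $N^l\rho^{-ml}\le CN\rho^{-2m}+C_0$. Hence $N^l\le CN+C_0$.
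\end{proof}

\subsection{Sharpness of the results}
Let $p$ be as in Theorem \ref{sharp}, with principal part $p_m$ and complex zero set $Z$, and take $X=\Xi=\C^d\setminus\{0\}$. A matrix $A\in GL(d,\C)$ is admissible exactly when neither $p$ nor $p_m$ vanishes on $A^{-T}(\rd\setminus\{0\})$. Since $j^{-m}p(j\zeta)\to p_m(\zeta)$, Hurwitz's theorem shows that
\begin{equation}\label{hur}
p_m(\zeta)=0\ \Longrightarrow\ \zeta=\lim_{j\to\infty}\zeta_j/j\ \text{ for some }\zeta_j\in Z.
\end{equation}

Let $g$ be either $e^{-x^2}$, or a function in $C_c^\infty(\rd)$ whose Fourier transform $\hat g$ is nonzero on a dense subset of $Z$. Such functions exist by Baire's theorem, applied to the countably many conditions $\hat g(\zeta)\ne0$ with $\zeta$ in a countable dense subset of $Z$. Put $v=p(D)^{-1}g\in\mathcal S(\rd)$. The following is a converse to Theorem \ref{paths}.

\begin{proposition}\label{converse}
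If $v$ extends along a path $A_t$, then every $A_t$ is admissible.
\end{proposition}

\begin{proof}
Otherwise, shortening the path, we may assume that $A_1$ is not admissible. By \eqref{hur} there are points $\zeta\in Z$, with $\hat g(\zeta)\ne0$, whose directions are arbitrarily close to $A_1^{-T}\rd$. After a small perturbation of the path we may therefore assume that $\xi=A_1^T\zeta$ is real for one such $\zeta$, and that $A_t=\tilde A(t,it)$ as in \eqref{poly}.

Take $R$ large. For $|x|\ge R/2$, the function $\sigma\mapsto v(\tilde A(\sigma)x)$ continues holomorphically to a fixed convex neighbourhood $D_0$ of $\Sigma$, where it is $O(e^{-c|x|})$. We may assume that $\tilde A$ is invertible on $D_0$. Put $z_\sigma(x)=\tilde A(\chi_R(x)\sigma)x$ and $\zeta_\sigma=\tilde A(\sigma)^{-T}\xi$. Using the continuation just described, define
\[
W(\sigma)=\int_{\rd}v(z_\sigma(x))\,e^{-iz_\sigma(x)\cdot\zeta_\sigma}\det z_\sigma'(x)\,dx .
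\]
For $|x|\ge R$ the exponent is $-ix\cdot\xi$, so $W$ is holomorphic in $D_0$. For small real $\sigma$, a change of variables gives $W(\sigma)=\hat v(\zeta_\sigma)$. Hence $p(\zeta_\sigma)W(\sigma)=\hat g(\zeta_\sigma)$ throughout $D_0$. At $\sigma=(1,i)$ this reads $0=\hat g(\zeta)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
If $\kappa$ is less than the infimum in \eqref{formula}, then $p$ has no zeros in $\overline{\Gamma_\kappa}$, and by \eqref{hur} $p_m$ has none in $\overline{\Gamma_\kappa}\setminus\{0\}$. This gives \eqref{lower}. Conversely, a zero $\zeta\in\Gamma_\kappa$ violates \eqref{lower} at $z=t\bar\zeta$ for large $t$. This proves \eqref{formula}.

We may now assume $\kappa_P<\infty$. Let $g$ be as above, the Gaussian being allowed only if $\kappa_P<1$. The contraction principle in the algebra $H^d(\rd)$ gives solutions $u_\lambda$ of
\[
Pu_\lambda=\lambda g+u_\lambda^l,\qquad u_\lambda=\lambda v+O(\lambda^2),
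\]
which are holomorphic in $\lambda$ near a disc $|\lambda|\le\lambda_0$. By elliptic regularity they lie in $H^\infty$. They form a compact subset of $H^d$, so they tend to $0$ at infinity uniformly. By Remark \ref{unif}, Theorem \ref{main}(i) holds for them with constants independent of $\lambda$. By Vitali's theorem the extensions are holomorphic in $\lambda$.

Suppose that every $u_\lambda$ extends to some $\Gamma_{\kappa,R}$ with $\kappa>\kappa_P$; in the Gaussian case we may take $\kappa<1$. The equation persists in the far part of this set. By Lemma \ref{univ}, each $\lambda$ belongs to one of the sets
\[
E_j=\{\lambda:\ u_\lambda\text{ extends to }\Gamma_{\kappa_P+1/j,\,j}\text{ with }|u_\lambda|\le j\}.
\]
These sets are closed by Montel's theorem. By Baire's theorem some $E_j$ contains a disc $E$.

Let $\delta>0$ be small, let $B$ be a real matrix of rank one and norm one, and let $|x|$ be large. Put $z_0=x+i(\kappa_P-\delta)Bx$. There are $c_0,r_0>0$, independent of $\delta,B,x$, such that the polydiscs about $z_0$ of radii $c_0\delta|x|$ and $r_0|x|$ lie in $\Gamma_{\kappa_P-\delta/2}$ and in $\Gamma_{\kappa_P+1/j,\,j}$ respectively. The Taylor coefficients $h_\alpha(\lambda)$ of $u_\lambda$ at $z_0$ therefore satisfy
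\begin{align*}
|h_\alpha(\lambda)|&\le C_\delta e^{-c_\delta|x|}(c_0\delta|x|)^{-|\alpha|},&&|\lambda|\le\lambda_0,\\
|h_\alpha(\lambda)|&\le j\,(r_0|x|)^{-|\alpha|},&&\lambda\in E .
\end{align*}
By \eqref{two} and Cauchy's inequality in $\lambda$, there is $\theta\in(0,1)$, independent of $\delta$, such that
\[
|h_\alpha'(0)|\le C_\delta'e^{-(1-\theta)c_\delta|x|}\big((c_0\delta)^{1-\theta}r_0^\theta|x|\big)^{-|\alpha|}.
\]
The numbers $h_\alpha'(0)$ are the Taylor coefficients of $v$ at $z_0$. Fix $\delta$ so small that $(c_0\delta)^{1-\theta}r_0^\theta\ge6\delta$. Then the germ of $v$ at $z_0$ is holomorphic and exponentially small for $|z-z_0|<3\delta|x|$. Since $v$ also satisfies Theorem \ref{main}(i) with $\kappa=\kappa_P-\delta/2$, it extends along $I+it(\kappa_P+\delta)B$, $0\le t\le1$.

By \eqref{formula} there is $\xi+i\eta\in Z$ with $\kappa_1=|\eta|/|\xi|<\kappa_P+\delta$. Choose $B$ so that $\eta=-\kappa_1B^T\xi$. Then $(I+i\kappa_1B)^T(\xi+i\eta)$ is real, so $I+i\kappa_1B$ is not admissible. This contradicts Proposition \ref{converse}. Hence some $u_\lambda$ has the required property.
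\end{proof}

\begin{thebibliography}{99}
\bibitem{Ang} S. B. Angenent, \emph{Nonlinear analytic semiflows}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{115} (1990), 91--107.
\bibitem{BL} J. Bona and Y. Li, \emph{Decay and analyticity of solitary waves}, J. Math. Pures Appl. \textbf{76} (1997), 377--430.
\bibitem{CGR} M. Cappiello, T. Gramchev and L. Rodino, \emph{Semilinear pseudo-differential equations and travelling waves}, Fields Inst. Commun. \textbf{52} (2007), 213--238.
\bibitem{CN} M. Cappiello and F. Nicola, \emph{Holomorphic extension of solutions of semilinear elliptic equations}, Nonlinear Anal. \textbf{74} (2011), 2663--2681; arXiv:1004.3885.
\bibitem{CN2} M. Cappiello and F. Nicola, \emph{Regularity and decay of solutions of nonlinear harmonic oscillators}, arXiv:1104.2139.
\bibitem{CN3} M. Cappiello and F. Nicola, \emph{Sharp decay estimates and smoothness for solutions to nonlocal semilinear equations}, arXiv:1501.03622.
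\bibitem{CN4} M. Cappiello and F. Nicola, \emph{Pointwise decay and smoothness for semilinear elliptic equations and travelling waves}, arXiv:1504.06988.
\bibitem{CT} J.-M. Combes and L. Thomas, \emph{Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys. \textbf{34} (1973), 251--270.
\bibitem{Ho} L. H\"ormander, \emph{The analysis of linear partial differential operators III}, Springer, 1985.
\bibitem{KL} D. Khavinson and E. Lundberg, \emph{Linear holomorphic partial differential equations and classical potential theory}, Math. Surveys Monogr. \textbf{232}, Amer. Math. Soc., 2018.
\bibitem{Kis} C. O. Kiselman, \emph{Prolongement des solutions d'une \'equation aux d\'eriv\'ees partielles \`a coefficients constants}, Bull. Soc. Math. France \textbf{97} (1969), 329--356.
\bibitem{Kl} M. Klimek, \emph{Pluripotential theory}, Oxford University Press, 1991.
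\bibitem{KN} H. Koch and N. Nadirashvili, \emph{Partial analyticity and nodal sets for nonlinear elliptic systems}, arXiv:1506.06224.
\bibitem{Simon} B. Simon, \emph{The definition of molecular resonance curves by the method of exterior complex scaling}, Phys. Lett. A \textbf{71} (1979), 211--214.
\bibitem{SZ} J. Sj\"ostrand and M. Zworski, \emph{Complex scaling and the distribution of scattering poles}, J. Amer. Math. Soc. \textbf{4} (1991), 729--769.
\bibitem{SW} R. F. Streater and A. S. Wightman, \emph{PCT, spin and statistics, and all that}, Benjamin, 1964.
\bibitem{Ta} M. E. Taylor, \emph{Pseudodifferential operators and nonlinear PDE}, Birkh\"auser, 1991.
\bibitem{TWW} T. Truong, E. Wahl\'en and M. H. Wheeler, \emph{Global bifurcation of solitary waves for the Whitham equation}, Math. Ann. \textbf{383} (2022), 1521--1565.
\end{thebibliography}

\end{document}
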